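\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\lb}{\langle\ell\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title{Exact Response Exponents and Nonlinear Solutions\\ of the Thermodynamic Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The field equations of Sonnino's thermodynamic field theory (TFT) are analysed for symmetric transport coefficients, with no term neglected. Every solution that approaches the Onsager matrix regularly at equilibrium is either constant or departs from it as a power of the forces. The possible exponents are computed in closed form, and each is shown to occur. For three or more forces, the nonlinear equations are solved for all small data on an ellipsoid in force space, uniquely in a specified Banach space. For three forces, the entropy production on the ellipsoid determines all six transport coefficients. For two forces, only the Onsager solution is regular. If the fluxes are smooth at equilibrium, the same rigidity holds for three forces. For four or more, the first correction to smooth fluxes is of order at least five, and it lowers the mean entropy production.
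\end{abstract}

\section{Introduction}

For a system driven by $n$ forces $X^\mu$ through symmetric ($a-a$) processes, the fluxes and the entropy production are
\begin{equation}
J_\mu=g_{\mu\nu}(X)X^\nu,\qquad \sigma=g_{\mu\nu}(X)X^\mu X^\nu ,
\end{equation}
with $g_{\mu\nu}$ symmetric and positive definite. Linear thermodynamics replaces $g_{\mu\nu}$ by its equilibrium value, the Onsager matrix $L_{\mu\nu}$. A closure theory has to say how $g_{\mu\nu}$ moves away from that value.

In refs \cite{s08,s09}, Sonnino regards $g_{\mu\nu}$ as a metric on the space of forces. He builds an affine connection adapted to the Glansdorff--Prigogine criterion of evolution, and an action invariant under the thermodynamic coordinate transformations (TCT), the changes of forces that are homogeneous of degree one. His main result is a system of field equations intended to determine the nonlinear corrections to $L_{\mu\nu}$. For weak fields and $\sigma\gg1$, he replaces this system by the linearized Einstein equations.

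The symmetry group and the Noether currents were obtained in ref.~\cite{s16}. The most developed treatment known to us is ref.~\cite{s22}. It gives the nonlinear equations for symmetric coefficients, treats two forces separately through an equation of Liouville type, and solves the linearized two-dimensional problem. To our knowledge, the following question has remained open:

\medskip
\noindent{\it Do the full equations have nonconstant solutions that tend to the Onsager matrix at equilibrium, which data select them, and what flux-force relations do they give?}
\medskip

The linearized Einstein equations cannot answer it, because the terms they omit turn out to be as large as those they retain. We work with the unmodified equations and establish three results.
\begin{description}
\item[A.] {\it The leading correction of every regular solution belongs to an explicit list of power laws. No smallness is assumed.}
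\item[B.] {\it For $n\ge3$, the nonlinear equations are solvable for arbitrary small data of an explicit type, and every exponent of the list occurs.}
\item[C.] {\it Smooth fluxes are exactly linear for $n\le3$ and linear through fourth order for $n\ge4$. A fifth-order correction occurs for every even $n\ge4$.}
\end{description}

Several of our tools are classical. The harmonic decomposition and the gauge-invariant amplitudes come from gravitational perturbation theory \cite{ik}. The use of resolvent bounds on vertical lines, for expansions and for uniqueness, goes back to Agmon and Nirenberg \cite{an} and Kondrat'ev \cite{ko}. The existence proof is of Lyapunov--Perron type. A direct iteration loses derivatives, and we avoid this by giving each angular harmonic its own decay rate.

Section \ref{form} reduces the equations and gives the exponents. Section \ref{thms} proves {\bf A}, {\bf B} and {\bf C}. The mode calculation and the estimates are in the appendices.

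\section{The Field Equations in Reduced Form}\label{form}

\noindent{\bf The Reduced Action}
\medskip

As in refs \cite{s08,s22} for $a-a$ processes, the skew-symmetric coefficients are set to zero before the action is varied. Let $\cO=X^\mu\partial/\partial X^\mu$ act on components, and put
\begin{equation}
B_{\mu\nu}=\frac{\cO(g_{\mu\nu})}{2\sigma},\qquad k_\mu=B_{\mu\nu}X^\nu,\qquad \kappa=k_\mu X^\mu,\qquad B=g^{\mu\nu}B_{\mu\nu}.
\end{equation}
Sonnino's connection $\tilde\Gamma$ is the Levi-Civita connection plus the trace-free tensor
\begin{equation}\label{psi}
\Psi^\mu_{\alpha\beta}=X^\mu B_{\alpha\beta}-\frac{\delta^\mu_\alpha k_\beta+\delta^\mu_\beta k_\alpha}{n+1}.
\end{equation}
His action, a functional of $g$ and of a symmetric connection $\Gamma$, is
\begin{align}
I&=\int\bigl[R_{\mu\nu}(\Gamma)g^{\mu\nu}-(\Gamma^\lambda_{\mu\nu}-\tilde\Gamma^\lambda_{\mu\nu})S^{\mu\nu}_\lambda\bigr]\sqrt g\,d^nX,\\
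S^{\mu\nu}_\lambda&=\Psi^\mu_{\lambda\alpha}g^{\nu\alpha}+\Psi^\nu_{\lambda\alpha}g^{\mu\alpha}-\tfrac12(\Psi^\mu_{\alpha\beta}\delta^\nu_\lambda+\Psi^\nu_{\alpha\beta}\delta^\mu_\lambda)g^{\alpha\beta}.\nonumber
\end{align}
Let $\Ric$, $\Scal$ and $G=\Ric-\frac12\Scal\,g$ be the Riemannian curvatures of $g$, with $\Scal>0$ on spheres. The tensor $R_{\mu\nu}$ of ref.~\cite{s08} has the opposite sign convention. If $\Gamma$ is the Levi-Civita connection plus $\Phi$, then up to a divergence
\begin{equation}
R_{\mu\nu}g^{\mu\nu}=-\Scal+g^{\nu\lambda}(\Phi^\eta_{\nu\mu}\Phi^\mu_{\eta\lambda}-\Phi^\eta_{\nu\lambda}\Phi^\mu_{\eta\mu}).
\end{equation}
The derivative of the quadratic term at $\Phi=\Psi$ is $S^{\mu\nu}_\lambda$. Thus $I$ is stationary in $\Gamma$ at $\tilde\Gamma$, which is the only stationary point when $n\ge3$ \cite{s08}. We may therefore substitute $\Gamma=\tilde\Gamma$ before varying $g$. We make the same choice for $n=2$. Multiplying out Eq.~(\ref{psi}) gives
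\begin{equation}\label{red}
I=\int(Q-\Scal)\sqrt g\,d^nX,\qquad Q=c_1k_\mu k^\mu-c_2\kappa B,
\end{equation}
where
\begin{equation}
c_1=\frac{n^2+n+2}{(n+1)^2},\qquad c_2=\frac2{n+1}.
\end{equation}
The field equations are the Euler--Lagrange equations of (\ref{red}). Since $\cO\log\sqrt g=\sigma B$, they read
\begin{align}
G^{\mu\nu}&=(\cO+n+\sigma B)\Pi^{\mu\nu}+c_1k^\mu k^\nu-c_2\kappa B^{\mu\nu}+Q\Bigl(\frac{2X^\mu X^\nu}{\sigma}-\frac{g^{\mu\nu}}2\Bigr),\label{fe}\\
\Pi^{\mu\nu}&=\frac{\partial Q}{\partial(\cO g_{\mu\nu})}=\frac{c_1(k^\mu X^\nu+k^\nu X^\mu)-c_2(BX^\mu X^\nu+\kappa g^{\mu\nu})}{2\sigma}.\nonumber
\end{align}

\medskip
\noindent{\bf Regular Solutions}
\medskip

A linear TCT turns $L$ into the unit matrix $\delta$. We write
\[
h=g-\delta,\qquad r=|X|,\qquad e=X/r,\qquad t=\log r,\qquad m=n-1 .
\]
Then $\cO=\partial_t$, and the unit sphere $\mathbb S$ is the ellipsoid $L_{\mu\nu}X^\mu X^\nu=1$ of the original forces. The notation $z=O_\infty(r^a)$ means that $|\partial^jz|\le C_jr^{a-j}$ near the origin for every $j\ge0$.

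A solution of Eq.~(\ref{fe}) in a ball $r<R\le\infty$ is called {\it regular} if it is smooth and positive definite for $0<r<R$, and $h=O_\infty(r^\epsilon)$ for some $\epsilon>0$. This includes every solution that is smooth at equilibrium. A TCT between two regular solutions is an isometry of their constant limits, and hence is linear. The exponents found below are therefore intrinsic.

Multiplied by $4r^2$, Eq.~(\ref{fe}) becomes
\begin{equation}\label{main}
\cL h=\cN(h),\qquad \cL h=4r^2G'(h)-\cO(\cO+m-1)\cA h .
\end{equation}
Here $G'$ is the Einstein tensor linearized at $\delta$ and, with $x\odot y=x\otimes y+y\otimes x$,
\begin{equation}
\cA h=c_1\,e\odot he-c_2\bigl[(\tr h)\,e\otimes e+h(e,e)\,\delta\bigr].
\end{equation}
The remainder $\cN(h)$ is a finite sum of contracted products of $e$, $\delta$, $g^{-1}$, $1/g(e,e)$, $h$, $r\partial h$ and $r^2\partial^2h$. Each product has at least two factors of the last three kinds, and at most one second derivative.

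Equation (\ref{main}) is invariant under rotations and under the dilations $h(X)\mapsto h(cX)$. The two terms of $\cL$ have the same homogeneity. A large value of $\sigma$ therefore does not justify dropping the second one.

\medskip
\noindent{\bf The Response Exponents}
\medskip

Let $n\ge3$. Denote by $\gamma=\delta-e\otimes e$ and $D$ the metric and covariant derivative of $\mathbb S$. We use the standard harmonics on the sphere \cite{ik,bo}: scalars $Y$ of degree $\ell\ge0$, vectors $V$ of degree $\ell\ge1$ and, only for $n\ge4$, symmetric traceless tensors $T$ of degree $\ell\ge2$. The Cartesian components of $r^\ell Y$, $r^\ell V$ and $r^\ell T$ are harmonic polynomials. The last two fields are divergence-free and tangent to the spheres.

By completeness of these harmonics, the symmetric matrix fields on $\mathbb S$ split into mutually orthogonal {\it blocks}:
\begin{equation}\label{blocks}
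\begin{array}{ll}
\text{scalar:}& pY\,e\otimes e+b\,e\odot DY+2\psi Y\gamma+2E\,DDY,\\
\text{vector:}& b\,e\odot V+E\,(D_iV_j+D_jV_i),\\
\text{tensor:}& \text{multiples of }T.
\end{array}
\end{equation}
Define $M(s)$ by $\cL(r^sH)=r^sM(s)H$, and put
\begin{gather}
d=s(s+m-1),\qquad\Lambda=\ell(\ell+m-1),\qquad A_1=2m^2+m-2-\frac{4(m-1)}{c_1},\nonumber\\
A_0=(m-1)(m-2)\Bigl[(m-1)(m+2)-\frac4{c_1}\Bigr].
\end{gather}
Let $\ell_0=2$ for $n=3$, and $\ell_0=1$ for $n\ge4$. The following lemma is proved in Appendix 1.

\medskip
\noindent{\bf Lemma.} {\it $M(s)$ preserves each block. On a block, $\det M(s)$ has at most one zero with ${\rm Re}\,s>0$, and that zero is simple. It is $s=\ell$ on a tensor block. On a scalar block with $\ell\ge\ell_0$ it is the positive root $s_\ell$ of}
\begin{equation}\label{disp}
m\,d\,\bigl[m^2d+4(m-1)\bigr]=\Lambda\,(A_1d+A_0).
\end{equation}
{\it The other blocks have no such zero. The $s_\ell$ increase strictly, $s_\ell<\ell$, and $s_\ell/\ell$ has a positive limit. On a scalar block, the kernel of $M(s_\ell)$ is spanned by a field $H[Y]$ with}
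\begin{equation}\label{mode}
H[Y]\,e=Ye+\frac{c_2}{c_1(s_\ell+m-1)}DY,\qquad \|H[Y]\|_{L^2}\le C\|Y\|_{L^2},
\end{equation}
{\it where $C$ does not depend on $\ell$.}
\medskip

We call $r^{s_\ell}H[Y]$ and $r^\ell T$ the scalar and tensor {\it modes}. Their exponents form the set $\Sigma$ of {\it response exponents}. For three forces there are only scalar modes, and Eq.~(\ref{disp}) gives
\begin{equation}\label{three}
s_\ell(s_\ell+1)=\tfrac37\,\ell(\ell+1)-1,\qquad \ell\ge2 .
\end{equation}
The smallest exponent is then $s_2=\sqrt{51/28}-1/2\approx0.85$.

\section{Theorems for the Nonlinear Transport Coefficients}\label{thms}

\noindent{\bf Response Exponent Theorem} (RET)

{\it Let $g$ be a regular solution in $r<R$. If $n=2$, then $g=L$. If $n\ge3$, then either $g=L$ in the whole ball, or there are $s\in\Sigma$, $\eta>0$ and a nonzero sum $r^sH$ of modes of exponent $s$ such that}
\begin{equation}\label{lead}
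g=L+r^sH+O_\infty(r^{s+\eta}).
\end{equation}

\noindent{\it Proof.} For $n=2$ the Einstein tensor vanishes. Moreover $Q\sqrt g\,d^2X=q_e(g)[\partial_tg,\partial_tg]\,dt\,d\theta$, where $q_e(g)$ is a quadratic form on symmetric matrices. On each ray, Eq.~(\ref{fe}) is thus the equation of affinely parametrized geodesics of $q_e$. This form is nondegenerate near $g=\delta$, because $\cA$ is invertible for $n=2$ (Appendix 2). For $t\le t_1$, with $t_1$ sufficiently negative, the geodesic lies in a small convex normal neighbourhood of $\delta$. Hence
\[
(t-t_1)\,\partial_tg(t_1)=\exp^{-1}_{g(t_1)}g(t)
\]
stays bounded as $t\to-\infty$. It follows that $\partial_tg(t_1)=0$, and by uniqueness for ordinary differential equations $g=\delta$ on the whole ray.

Now let $n\ge3$ and write $\lb=1+\ell$. Appendix 2 shows that, on blocks of degree $\ell$,
\begin{equation}\label{res}
(1+|s|)^2\,\|M(s)^{-1}\|\le C_\eta\lb^8\qquad\text{if }\ {\rm Re}\,s\ge\eta,\quad{\rm dist}(s,\Sigma)\ge\eta .
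\end{equation}

Suppose that $h=O_\infty(r^a)$ with $a>0$. Let $\zeta(t)$ be a cutoff equal to one near the origin. Then $F=\cL(\zeta h)=O_\infty(r^{2a})$. The transform $\hat F(s)=\int e^{-st}F\,dt$ is holomorphic for ${\rm Re}\,s<2a$ and decreases rapidly in $\ell$ and ${\rm Im}\,s$. For $0<{\rm Re}\,s<a$, the transform of $\zeta h$ is $M(s)^{-1}\hat F(s)$. By Eq.~(\ref{res}), the inversion contour can be moved to any line ${\rm Re}\,s=a'<2a$ with $a'>a$ and $a'\notin\Sigma$. It crosses finitely many simple poles, so
\begin{equation}\label{exp}
h=\sum_{s\in\Sigma,\ a\le s<a'}r^sH_s+O_\infty(r^{a'}),\qquad M(s)H_s=0 .
\end{equation}
If some $H_s\ne0$, we have Eq.~(\ref{lead}). Otherwise we repeat the step with $a$ replaced by some $a'\ge3a/2$. The only remaining case is that $h=O_\infty(r^a)$ for every $a$.

We show that $h$ then vanishes. The set $\Sigma$ has $O(a)$ elements below $a$, so there is a sequence $a\to\infty$ staying at a fixed positive distance from $\Sigma$. Put $\nu[z](t)=\sum_{j\le2}\|\cO^jz(t)\|_{L^2(\mathbb S)}$. Along this sequence, Eq.~(\ref{res}) and Plancherel's theorem give
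\begin{equation}\label{carl}
\int e^{-2at}\,\nu[\zeta h]^2\,dt\le C\int e^{-2at}\,\|\cL(\zeta h)\|^2_{H^8(\mathbb S)}\,dt,
\end{equation}
with $C$ independent of $a$ and $\zeta$.

Let $t_0\ge-\infty$ be the largest value below which $h$ vanishes. Assume $t_0<\log R$, and fix $t_2\in(t_0,\log R)$. On $t\le t_2$ all angular Sobolev norms of $h$, $\cO h$ and $\cO^2h$ are bounded. The interpolation inequality $\|z\|_{H^K}\le\|z\|_{L^2}^{3/4}\|z\|_{H^{4K}}^{1/4}$ and the structure of $\cN$ then give
\[
\|\cN(h)\|_{H^8}\le C\,\nu[h]^{3/2}\qquad(t\le t_2).
\]
Since $\nu[h]\to0$ as $t\downarrow t_0$, there is $t_1\in(t_0,t_2)$ such that $C\|\cN(h)\|_{H^8}^2\le\frac12\nu[h]^2$ for $t\le t_1$, with the constant of Eq.~(\ref{carl}). Take $\zeta=1$ for $t\le t_1$ and $\zeta=0$ for $t\ge t_2$. The part $t\le t_1$ of the right side of Eq.~(\ref{carl}) is absorbed on the left, leaving
\[
\int_{-\infty}^{t_1}e^{-2at}\,\nu[h]^2\,dt\le C'e^{-2at_1}.
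\]
As $a\to\infty$ this forces $h=0$ for $t<t_1$, contrary to the definition of $t_0$. \hfill$\square$

\medskip
To construct solutions we need a function space. By the Lemma, there is $\vartheta\in(0,\frac14]$ such that every exponent of degree $\ell$ is at least $2\vartheta\lb$. For $a>0$ with $a\notin\Sigma$, put $w_\ell=\max\{a,\vartheta\lb\}$. Writing $z_\ell$ for the part of degree $\ell$ of a field $z$ on $0<r\le1$, define
\begin{equation}\label{norm}
\|z\|_i=\sum_\ell\lb^n\sup_{t\le0}\,e^{-w_\ell t}\sum_{j=0}^i\lb^{i-j}\|\cO^jz_\ell(t)\|_{L^2(\mathbb S)},\qquad i=0,2 .
\end{equation}
Let $\mathcal X_i$ be the Banach space of fields with $z_\ell$ of class $C^i$ in $t$ and finite norm. In the statement below we fix $a<\min\Sigma$, so that $a<1$. A Taylor term of degree $j\ge1$ contains only blocks with $\ell\le j+2$, and for these $w_\ell\le j$. Hence every real-analytic $h$ with $h(0)=0$ has arbitrarily small $\mathcal X_2$ norm after a dilation.

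\medskip
\noindent{\bf Existence and Uniqueness Theorem} (EUT)

{\it Let $n\ge3$. Let $\varphi=\sum_{\ell\ge\ell_0}\varphi_\ell$ be a function on $\mathbb S$ and $\mathcal T=\sum_{\ell\ge2}T_\ell$ a sum of tensor harmonics. Assume that $\varepsilon=\|\varphi\|_{H^{n+3}}+\|\mathcal T\|_{H^{n+3}}$ is sufficiently small. Then Eq.~(\ref{fe}) has a regular solution in $r<1$, of class $C^2$ up to $r=1$, such that on $\mathbb S$ the part of $\sigma$ of degree $\ge\ell_0$ is $\varphi$ and the tensor part of $g$ is $\mathcal T$. It is the only such solution with $h$ in a fixed neighbourhood of zero in $\mathcal X_2$, and}
\begin{equation}\label{first}
\Bigl\|h-\sum_\ell r^{s_\ell}H[\varphi_\ell]-\sum_\ell r^\ell T_\ell\Bigr\|_2\le C\varepsilon^2 .
\end{equation}
{\it Moreover, every $s\in\Sigma$ is the leading exponent in Eq.~(\ref{lead}) of some regular solution.}

\medskip
\noindent{\it Proof.} We argue for any $a>0$ outside $\Sigma$. The data are then the values at $r=1$ of the amplitude $p$, or of the tensor amplitude, on the blocks whose exponent exceeds $a$. Since $\sigma=1+h(e,e)$ on $\mathbb S$, these are the data of the statement when $a<\min\Sigma$.

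Let $h^0$ be the sum of modes with these data. Equation (\ref{mode}), the bounds $w_\ell<s\le\ell$ on the exponents involved, and the Cauchy--Schwarz inequality give $\|h^0\|_2\le C\varepsilon$. Appendix 2 proves two further facts.
\begin{description}
\item[1.] For each $F\in\mathcal X_0$, the equation $\cL h=F$ has exactly one solution $\mathcal RF\in\mathcal X_2$ with zero data, and $\|\mathcal RF\|_2\le C\|F\|_0$.
\item[2.] Near zero, $\|\cN(h)-\cN(h')\|_0\le C(\|h\|_2+\|h'\|_2)\|h-h'\|_2$.
\end{description}
The problem is therefore equivalent to $h=h^0+\mathcal R\cN(h)$. The right side is a contraction of a small fixed ball of $\mathcal X_2$. This gives existence, uniqueness and Eq.~(\ref{first}). The norm $\|h\|_2$ controls $h$, $r\partial h$ and $r^2\partial^2h$ pointwise, with a factor $r^a$. In particular $g$ is positive definite.

For $r\le r_0<1$ we have $r^{w_\ell}\le r^{a/2}r_0^{\vartheta\lb/2}$. All angular derivatives of $h$, $\cO h$ and $\cO^2h$ are therefore $O(r^{a/2})$ there. The coefficient of $\cO^2h$ in $\cL$ is invertible (Appendix 2) and $h$ is small, so Eq.~(\ref{main}) can be solved for $\cO^2h$. Repeated differentiation bounds the higher radial derivatives, and the solution is regular.

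Finally, fix $s\in\Sigma$ and choose $a\in(s/2,s)$ with $[a,s)\cap\Sigma=\emptyset$. Let $h^0$ be $\varepsilon$ times a single mode of exponent $s$. The solution satisfies $h=O(r^a)$ and $|\cN(h)|\le C\varepsilon^2r^{2a}$. Write the equation on the block of that mode as a first-order system. Its component $y$ along the mode obeys
\[
\partial_ty=sy+O(\varepsilon^2e^{2at}),\qquad y(0)=\varepsilon+O(\varepsilon^2).
\]
Since $2a>s$, the limit of $e^{-st}y$ at $t=-\infty$ is $\varepsilon+O(\varepsilon^2)\neq0$. The leading exponent given by the RET lies in $[a,s]$, and so equals $s$. \hfill$\square$

\medskip
For three forces $\mathcal T=0$, and the single function $\varphi$ determines all six coefficients. With $s_\ell$ from Eq.~(\ref{three}), the flux-force relation is
\begin{equation}
J=X+\sum_{\ell\ge2}r^{s_\ell+1}\Bigl[\varphi_\ell\,e+\frac{4\,D\varphi_\ell}{7(s_\ell+1)}\Bigr]+O(\varepsilon^2).
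\end{equation}

We now ask when the fluxes have an ordinary Taylor expansion. Only $J$, which is the observable quantity, is assumed smooth.

\medskip
\noindent{\bf Smooth Response Theorem} (SRT)

{\it Let $g$ be a nonconstant regular solution whose fluxes are $C^\infty$ at equilibrium. Then $n\ge4$, and the leading term of $h$ is a tensor mode $r^qT$ with an integer $q\ge2$. The first nonzero Taylor term of $J-LX$ has degree exactly $2q+1$. With $\langle\cdot\rangle$ the average over directions, $s=2q$ and $d=s(s+m-1)$,}
\begin{equation}\label{mean}
\langle\sigma\rangle=r^2-\frac{(m-1)(m+2)\,s\,(s+m-2)}{8m\,[m^2d+4(m-1)]}\,\langle\tr T^2\rangle\,r^{2q+2}+O(r^{2q+3}).
\end{equation}
{\it For every even $n\ge4$ there are real-analytic solutions with $q=2$.}

\medskip
\noindent{\it Proof.} By the RET, $n\ge3$ and $h$ has a leading exponent $q$. Equation (\ref{exp}) holds with $a=q$. Comparing it with the Taylor expansion of $hX=J-X$ shows that $r^{s+1}H_se$ is a polynomial for every exponent $s<2q$.

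Suppose that such an $H_s$ contains a scalar mode, of degree $\ell$. Tensor modes annihilate $e$, so
\[
Z=r^{s+1}(Ye+b\,DY),\qquad b=\frac{c_2}{c_1(s+m-1)},
\]
is a nonzero polynomial, and $s\ge1$ is an integer. Since $X\cdot Z=r^{s+2}Y$ is a polynomial and $\ell>s$, we have $\ell=s+2$. The divergence $r^s(s+m+1-\Lambda b)Y$ of $Z$ is a polynomial of degree less than $\ell$, so it vanishes. This gives $b=1/(s+2)$, that is
\[
\frac{c_1}{c_2}=\frac{s+2}{s+m-1}\le\frac32 .
\]
But $c_1/c_2=1+m(m+1)/[2(m+2)]\ge7/4$. Hence only tensor modes occur below $2q$. Consequently $n\ge4$, $q$ is an integer $\ge2$, and $J-X=O(r^{2q+1})$.

From now on $s=2q$ and $W=r^qT$. The leading term of $\cN(h)$ has degree $s$ and depends only on $W$. Average Eq.~(\ref{main}) over rotations. This projects it onto the block $\ell=0$, where $\det M$ has no zero with positive real part. The average of $h$ is therefore a homogeneous term of degree $s$ plus a term of higher order. Write this homogeneous term as the rotation average of $W^2/2$ plus
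\[
h'=r^s(p\,e\otimes e+2\psi\gamma).
\]
As $We=0$, the number $p$ is the coefficient of $r^{s+2}$ in $\langle\sigma\rangle$. The metric $g_*=\exp W+h'$ has the same leading correction as $g$ and the same average through degree $s$. It therefore satisfies the averaged equation at that degree, and we can use it to compute $p$.

We have $g_*X=X+h'X$ and $\log\det g_*=\tr h'+o(r^s)$. The right side of Eq.~(\ref{fe}) is thus $d\,\cA h'/(4r^2)$ to leading order. Since $G'(W)=0$, the Einstein tensor of $g_*$ starts at degree $s-2$. Write the average of its leading term as $r^{s-2}(\rho_1e\otimes e+\rho_3\gamma)$. The field equation and the Bianchi identity give
\[
2\rho_1=d\,[(c_1-c_2)p-mc_2\psi],\qquad4\rho_3=-dc_2p,\qquad(s+m-2)\rho_1=m\rho_3 ,
\]
and hence
\begin{equation}\label{rp}
\rho_1=-\frac{m\,d\,p}{2(m+2)(s+m-2)},\qquad 2\psi=\Bigl(\frac{m+1}{m+2}+\frac1{s+m-2}\Bigr)p .
\end{equation}

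For the metric $\exp W$, the rays are unit-speed geodesics normal to the spheres, and the determinant is one. The Riccati equation for these spheres gives $\Ric(X,X)=-\frac14\tr(\cO W)^2+o(r^s)$. The warped perturbation $h'$ adds $ms\,[p/2-(s+1)\psi]\,r^s$. Using $\Ric=G-g\tr G/(m-1)$ and averaging, we find
\[
-\frac{s\rho_1}{m-1}=ms\Bigl[\frac p2-(s+1)\psi\Bigr]-\frac{s^2}{16}\langle\tr T^2\rangle .
\]
Inserting Eq.~(\ref{rp}) gives
\[
\frac{m\,[m^2d+4(m-1)]}{2(m-1)(m+2)(s+m-2)}\,p=-\frac s{16}\langle\tr T^2\rangle ,
\]
which is Eq.~(\ref{mean}). Since $p\ne0$, the term of degree $2q+1$ in $J$ is nonzero.

For the last assertion, identify $\mathbb R^n$ with $\mathbb C^{n/2}$. The symmetric fields on $\mathbb S$ invariant under $U(n/2)$ and complex conjugation are spanned by $\delta$, $e\otimes e$ and $ie\otimes ie$. This space is the sum of the block $\ell=0$ and the tensor block of degree two spanned by $T=\gamma-m\,ie\otimes ie$. By symmetry, Eq.~(\ref{main}) restricts to it. On this space $M(2j)$ is invertible for $j\ge2$, with $\|M(2j)^{-1}\|\le C/j^2$. We seek
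\[
h=\varepsilon r^2T+\sum_{j\ge2}r^{2j}H_j ,
\]
with each $H_j$ in this space and $\sum j^2\|H_j\|$ small. Then $\cN(h)$ is an absolutely convergent series in $r^2$ starting at $r^4$, and it is quadratically small. The contraction principle gives a solution for small $\varepsilon$. Each term is $r^{2j-2}$ times a combination of $r^2\delta$, $X\otimes X$ and $iX\otimes iX$, so the solution is real-analytic. \hfill$\square$

\section{Conclusions and Limit of Validity of the Results}

For $n\ge3$, the thermodynamic field equations do determine nonlinear corrections to the Onsager coefficients. The free data are the entropy production on one ellipsoid, apart from its lowest harmonics, and for $n\ge4$ a transverse traceless tensor. No gauge has to be chosen. The possible leading powers depend only on the number of forces.

The same analysis restricts the theory. A nonconstant regular solution has no exact Onsager region of finite size. A smooth flux-force law with a nonzero quadratic, cubic or quartic term cannot come from any regular solution. Results obtained from the linearized Einstein equations therefore need a justification other than $\sigma\gg1$.

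Skew-symmetric coefficients are not treated here. Neither are solutions that are only piecewise smooth, nor the Liouville-type equation of ref.~\cite{s22}. Existence is proved for small relative deviations from $L$, on an ellipsoid whose size is arbitrary by dilation invariance. Uniqueness is proved in $\mathcal X_2$, and not among all regular solutions. The fifth-order bound is shown to be attained only for even $n$.

\section{Appendix 1: Calculation of the Response Exponents}

We prove the Lemma. Recall that $G'=\Ric'-\frac12\delta\tr\Ric'$, where
\[
2\Ric'(h)_{\mu\nu}=\partial_\alpha\partial_\mu h_{\alpha\nu}+\partial_\alpha\partial_\nu h_{\alpha\mu}-\Delta h_{\mu\nu}-\partial_\mu\partial_\nu\tr h ,
\]
and that $G'$ annihilates the fields $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. Let $h$ be $r^s$ times a field in (\ref{blocks}), with ${\rm Re}\,s>0$. Then $d\ne0$, and the equation to be solved is $4r^2G'(h)=d\,\cA h$.

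{\it Tensor blocks.} Here $\cA h=0$ and $r^2G'(h)=-\frac12(d-\Lambda)h$. The only zero is $s=\ell$.

{\it Vector blocks.} Subtracting the field generated by $\xi=Er^{s+1}V$ replaces $(b,E)$ by $(b-sE,0)$. The formula for $\Ric'$ then gives
\[
2r^{2-s}G'(h)=(b-sE)\bigl[(\ell-1)(\ell+m)\,e\odot V+(s+m-1)(D_iV_j+D_jV_i)\bigr],
\]
while $\cA h=c_1b\,r^se\odot V$. For $\ell\ge2$ we obtain $b=sE$ and then $b=0$. For $\ell=1$ the vector $V$ is Killing, $E$ is absent, and again $b=0$. There is no zero.

{\it Scalar blocks.} Put
\[
\alpha=b-sE,\qquad u=\frac p2-(s+1)\alpha,\qquad v=\psi-\alpha,\qquad\chi=u+(m-2)v .
\]
Subtracting the field generated by $\xi=r^{s+1}(\alpha Ye+E\,DY)$ leaves $2r^sY(u\,e\otimes e+v\gamma)$. For this perturbation the spheres are umbilic, with principal curvature $[1+(sv-u)r^sY]/r$, and
\begin{align}
r^{2-s}G'(h)&=\rho_1Y\,e\otimes e+\rho_2\,e\odot DY+\rho_3Y\gamma-\chi\,DDY,\\
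\rho_1&=(m-1)\bigl[m\bigl((s+1)v-u\bigr)-\Lambda v\bigr],\nonumber\\
\rho_2&=-(m-1)(sv-u),\nonumber\\
\rho_3&=(m-1)(s+m-2)\bigl((s+1)v-u\bigr)-\Lambda\chi .\nonumber
\end{align}
The values of $\rho_1$ and $\rho_2$ are the linearized Gauss and Codazzi equations. The coefficient of $DDY$ comes from the Hessian of the lapse and the conformal variation of the Ricci tensor of the sphere. The value of $\rho_3$ follows from the Bianchi identity $(s+m-2)\rho_1-\Lambda\rho_2=m\rho_3+\Lambda\chi$. Comparison with $d\,\cA h$ gives four equations:
\begin{equation}\label{four}
\begin{gathered}
\chi=0,\qquad4\rho_3=-dc_2p,\qquad4\rho_2=dc_1b,\\
2\rho_1=d\,[(c_1-c_2)p-c_2(m\psi-\Lambda E)].
\end{gathered}
\end{equation}

The same system applies when $\ell\le1$, because the redundant amplitudes can be fixed uniquely by imposing the missing equations. For $\ell=1$ we have $DDY=-Y\gamma$, so a common shift of $\psi$ and $E$ leaves $h$ unchanged. It changes $\chi$ by $(s+1)(s+m-2)$ times the shift, so we may impose $\chi=0$. For $\ell=0$, both $b$ and $E$ are redundant. We choose $\alpha$ from $\chi=0$ and $b$ from the third equation.

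The first three equations give $u=-(m-2)v$ and
\begin{equation}\label{amp}
\begin{gathered}
p=-\frac{2(m-1)(m+2)(s+m-2)}{s}\,v,\qquad b=-\frac{4(m-1)(s+m-2)}{c_1d}\,v,\\
\alpha=-\frac{m^2s+(m-1)(m^2-4)}{s(s+1)}\,v,\qquad\psi=v+\alpha,\qquad E=\frac{b-\alpha}s .
\end{gathered}
\end{equation}
Also $\rho_1=(m-1)[m(s+m-1)-\Lambda]v$. Divided by $dc_2$, the fourth equation is
\[
\frac{m(m+1)}{2(m+2)}\,p-\frac{m+2}{d}\,\rho_1-m\psi+\Lambda E=0 .
\]
The terms without $\Lambda$, and those with $\Lambda$, add up respectively to
\[
-\frac{m\,[m^2d+4(m-1)]}{s(s+1)}\,v\qquad\text{and}\qquad\frac{\Lambda(A_1d+A_0)}{s(s+1)\,d}\,v .
\]
Every division made here is by a function without zeros in ${\rm Re}\,s>0$. In that half-plane, $\det M(s)$ is therefore a nonvanishing holomorphic multiple of
\[
f(d)=m^3d^2+[4m(m-1)-\Lambda A_1]\,d-\Lambda A_0 .
\]

Since $c_1=1-m/(m+2)^2\in[\frac78,1)$, we have $A_1>0$. Also $A_0=0$ for $m=2$ and $A_0>0$ for $m\ge3$. The roots of $f$ are thus real, and at most one is positive. A root $d\le0$ gives only ${\rm Re}\,s\le0$, while a positive root gives one simple positive zero $s$. For $m\ge3$ a positive root exists exactly when $\Lambda>0$. For $m=2$ the nonzero root is $3\Lambda/7-1$, which is positive exactly when $\ell\ge2$.

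Equation (\ref{disp}) expresses $\Lambda$ as a strictly increasing function of $d>0$, and shows that $s_\ell/\ell\to(A_1/m^3)^{1/2}$. From $4/c_1>4$ and $\Lambda\ge m$ we get
\begin{align*}
f(\Lambda)/\Lambda&>(m-1)\bigl[m(m^2-m+2)+4m-(m-2)^2(m+3)\bigr]\\
&=(m-1)(14m-12)>0,
\end{align*}
so $s_\ell<\ell$. Finally, normalize $p=1$ in Eq.~(\ref{amp}). Then $b=c_2/[c_1(s+m-1)]$, $\psi=O(1)$ and $E=O(\ell^{-2})$, which proves Eq.~(\ref{mode}).

\section{Appendix 2: Estimates for the Linear and Nonlinear Terms}

{\it Degree of a tensor field.} For fields of any rank on $\mathbb S$, define the part of degree $\ell$ as the projection on the irreducible $SO(n)$-subspaces whose highest weight has first entry $\ell$. Equivalently, $\ell$ is the largest frequency with which a plane rotation acts on such a subspace. This agrees with the degree of the blocks (\ref{blocks}), and it extends the norms (\ref{norm}) to all ranks.

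Contraction, multiplication by $e$ or $\delta$, and $r\partial$ commute with rotations, so they preserve the degree. Frequencies add under tensor products. A product of fields of degrees $\ell\le j$ therefore has degrees at most $j+\ell$ and, by duality, at least $j-\ell$. In particular, the Cartesian components of a field of degree $\ell$ are sums of spherical harmonics whose degrees differ from $\ell$ by at most the rank. The usual bounds for spherical polynomials give
\begin{equation}\label{bern}
\|Dz_\ell\|_{L^2}\le C\lb\|z_\ell\|_{L^2},\qquad\|z_\ell\|_{L^\infty}\le C\lb^{m/2}\|z_\ell\|_{L^2}.
\end{equation}

{\it Proof of Eq.~(\ref{res}).} On degree $\ell$ we have $M(s)=M_2s^2+M_1s+M_0$, with $\|M_j\|\le C\lb^{2-j}$. Let $h_\top$ be the tangential part of $h$, $\theta=\tr h_\top$ and $p=h(e,e)$. The leading coefficient acts pointwise:
\[
M_2h=-2(h_\top-\theta\gamma)-\cA h .
\]
If $M_2h=0$, the mixed part of $h$ and the trace-free part of $h_\top$ vanish, and
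\[
2(c_1-c_2)p=c_2\theta,\qquad2(m-1)\theta+mc_2p=0 .
\]
As $c_1>c_2>0$, this forces $h=0$. Thus $M_2$ is invertible. For $n=2$ the same argument applies, and there $M_2=-\cA$.

For $|s|\ge C'\lb$ with $C'$ large, a Neumann series gives $\|M(s)^{-1}\|\le C|s|^{-2}$. For $|s|\le C'\lb$ we use Cramer's rule on a block, whose dimension is at most four. The cofactors are $O(\lb^6)$. The determinant is $\det M_2\prod_i(s-s_i)$, and every zero $s_i$ is at distance at least $\eta$ from $s$. This proves Eq.~(\ref{res}).

{\it Proof of fact 1.} With $U=(h_\ell,\lb^{-1}\cO h_\ell)$, the equation $\cL h=F$ becomes
\[
\partial_tU=\lb K_\ell U+f_\ell,\qquad\|f_\ell\|_{L^2}\le C\lb^{-1}\|F_\ell\|_{L^2}.
\]
The operator $K_\ell$ is an orthogonal sum of uniformly bounded matrices of size at most eight. Its eigenvalues are the zeros of $\det M$ divided by $\lb$.

These eigenvalues lie at distance at least $2c$ from the line ${\rm Re}\,z=w_\ell/\lb$, with $c>0$ independent of $\ell$. For large $\ell$ this follows from the choice of $\vartheta$, and for the remaining finitely many $\ell$ from $a\notin\Sigma$. The eigenvalues to the right of the line correspond exactly to the exponents greater than $a$.

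Let $\pi_-$ and $\pi_+$ be the spectral projections to the left and right of the line. Enclose the two parts of the spectrum by contours of bounded length, at distance at least $c$ from both the spectrum and the line. Cramer's rule bounds the resolvent uniformly on them. Cauchy's formula then gives
\[
\|e^{\lb K_\ell\tau}\pi_\mp\|\le C\,e^{w_\ell\tau-c\lb|\tau|}\qquad(\pm\tau\ge0).
\]
Consequently
\[
U(t)=\int_{-\infty}^te^{\lb K_\ell(t-t')}\pi_-f_\ell(t')\,dt'-\int_t^0e^{\lb K_\ell(t-t')}\pi_+f_\ell(t')\,dt'
\]
is a solution, and
\[
\sup_{t\le0}e^{-w_\ell t}\|U\|_{L^2}\le C\lb^{-2}\sup_{t\le0}e^{-w_\ell t}\|F_\ell\|_{L^2}.
\]
The equation itself bounds $\cO^2h_\ell$, and summation over $\ell$ gives $\|h\|_2\le C\|F\|_0$. We now subtract the sum of modes with the same data. By Eq.~(\ref{mode}) this is a bounded operation, and it defines $\mathcal RF$. A homogeneous solution in $\mathcal X_2$ contains only modes of exponent greater than $a$. It vanishes if its data do, which proves uniqueness.

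{\it Proof of fact 2.} Let $\ell\le j$. The product $z_\ell\otimes z'_j$ has at most $2\ell+1$ degrees $i$. For each of them, $1+i\le2(1+j)$ and $w_i\le w_\ell+w_j$. Since $t\le0$, it follows that $e^{-w_it}\le e^{-w_\ell t}e^{-w_jt}$. By Eq.~(\ref{bern}),
\[
\|z_\ell\otimes z'_j\|_0\le C\lb^{1+m/2-n}\|z_\ell\|_0\|z'_j\|_0\le C\|z_\ell\|_0\|z'_j\|_0 .
\]
Summing over all pairs gives $\|z\otimes z'\|_0\le C\|z\|_0\|z'\|_0$.

The $\mathcal X_0$ norms of $h$, $r\partial h$ and $r^2\partial^2h$ are bounded by $C\|h\|_2$. For small $h$, the Neumann series for $g^{-1}-\delta$ and $1/g(e,e)-1$ converge in $\mathcal X_0$. Hence $\cN$ is an analytic map from a ball of $\mathcal X_2$ to $\mathcal X_0$ that vanishes to second order at zero. This proves fact 2.

\end{document}
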